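# Counting Orderings under Local Constraints: A Complete Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** An *ordering constraint* assigns a weight to each relative order of a fixed number of elements. For every finite set of such constraints, we determine the complexity of computing the weighted number of orderings of $n$ elements, both exactly and approximately.

(a) With algebraic complex weights, the problem is $\#\mathsf P$-hard unless every constraint is constant. In all hard cases, the optimal running time under #ETH is exponential in the size of the instance.

(b) With nonnegative weights, the problem has an FPRAS if every constraint is a multiple of the indicator of the linear extensions of a poset. In every other case it is $\mathsf{NP}$-hard to approximate within $2^{cn}$, for some $c>0$. Thus, unless $\mathsf{NP}=\mathsf{RP}$, counting linear extensions is the only nontrivial problem of this kind that can be approximated.

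(c) Under #ETH, counting the linear extensions of an $n$-element poset takes time $2^{\Omega(n)}$.

The proofs combine gadget amplification, in the spirit of Arenas, Schild, and Subercaseaux (2026), with two further tools. A constant number of marker variables turns any nonconstant constraint into a comparison, and placing one variable at a complex position turns comparisons into polynomials.

## 1 Introduction

In 1991, Brightwell and Winkler [BW91] proved that counting the linear extensions of a poset is $\#\mathsf P$-complete, and Karzanov and Khachiyan [KK91] gave a rapidly mixing Markov chain that approximates this count. These theorems concern the simplest constraint on an ordering, that one element precede another. For other constraints, progress has come one problem at a time. Most recently, Arenas, Schild, and Subercaseaux [ASS26] proved seven hardness results by a common method: copy a gadget $q$ times, recover the count as a function of $q$, and take a limit. Each problem still needs its own gadget, and the method leaves open which ordering problems are hard and which can be approximated.

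Over a fixed finite domain, exact counting is understood through classification theorems [Bul13, DR13, CC17]. Those theorems do not apply to orderings, because the number of positions grows with the instance and different variables must occupy different positions. Ordering constraints have been classified for satisfiability [BK10] and, under the Unique Games Conjecture, for approximate optimization [GHM+11]. We know of no earlier classification for counting.

In this paper we give one, for exact and for approximate counting. It covers constraints of every arity and needs no case analysis by arity.

### 1.1 Linear Extensions: an Introductory Example

We begin with linear extensions, where our reduction already gives a new lower bound. The counting exponential time hypothesis (#ETH) is equivalent to the following statement [DHM+14]: for some $c>0$, no deterministic algorithm counts the satisfying assignments of a 3-CNF formula with $m$ clauses in time $O(2^{cm})$.

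**Theorem 1.** *Under #ETH, there is $c>0$ such that the number of linear extensions of an $n$-element poset cannot be computed in time $O(2^{cn})$, even for posets with $O(n)$ cover relations.*

Oka [Oka26] recently gave an algorithm running in time $O^*(1.791^n)$, so the bound is tight up to the base. The reductions of [BW91, DP20, ASS26] enlarge their input polynomially and do not yield it.

A *linear reduction* is a polynomial-time Turing reduction whose queries have size at most a constant times the size of the input. We measure a formula by its number of clauses. A linear reduction from #3SAT then gives both $\#\mathsf P$-hardness and an exponential lower bound under #ETH.

We will often *recover a polynomial from its moments*. Suppose that $P$ has a constant number of variables and degree at most $d$ in each. Then $P$ can be computed in polynomial time from its integrals, over the unit cube, against the monomials of degree at most $d$ in each variable. This holds because the Hilbert matrix $\big(\int_0^1 s^{i+j}\,ds\big)_{0\le i,j\le d}$ is invertible.

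Our intermediate problem is an integral. Let $B$ be a bipartite multigraph with sides $L,R$ and edge set $E$, let $e_v\ge0$ be an integer for each vertex, and let $\varepsilon\in\{1,-1\}$. Writing each edge as $uv$ with $u\in L$ and $v\in R$, define

$$J_\varepsilon(B,e)=\int_{[0,1]^{L\cup R}}\ \prod_{uv\in E}(s_v+\varepsilon s_u)\prod_{v\in L\cup R}s_v^{e_v}\;ds .$$

The size of this instance is $|L|+|R|+|E|+\sum_v e_v$.

**Lemma 2.** *For each $\varepsilon\in\{1,-1\}$, there is a linear reduction from #3SAT to $J_\varepsilon$.*

*Proof.* We may assume that no clause is empty and that every variable has between one and three occurrences. To arrange the upper bound, replace the occurrences of a variable by distinct copies tied together by a cycle of implications.

We first pass to orientations. Create a vertex for each variable and each clause. Represent a positive occurrence by an edge, and a negative occurrence by a path of length two through a new vertex. Allow the following indegrees:

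- at a variable, zero or the full degree;
- at the middle vertex of a path, $0$ or $2$;
- at a clause, any nonzero value.

Read a variable as true when all its edges leave it. An edge then enters a clause exactly when the corresponding literal is true. Finally, subdivide every edge by a vertex that must have indegree $1$. We obtain a bipartite graph $B$ of linear size and maximum degree at most $3$, with a nonempty set $D_v\subseteq\{0,1,2,3\}$ of allowed indegrees at each vertex. Its allowed orientations correspond bijectively to the satisfying assignments.

Next, let $w_v$ be the polynomial of degree at most $3$ whose moments, for $0\le j\le 3$, are

$$\int_0^1s^jw_v(s)\,ds=\begin{cases}\varepsilon^j\,\mathbf 1[j\in D_v]&\text{if }v\in L,\\ \mathbf 1[j\in D_v]&\text{if }v\in R.\end{cases}$$

Expanding the product over the edges chooses a head for each edge. Hence the number of allowed orientations is

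$$\int\prod_{uv\in E}(s_v+\varepsilon s_u)\prod_v w_v(s_v)\;ds. \tag{1}$$

It remains to produce the weights $w_v$. Only a constant number of different polynomials occur, all nonzero. Write each as a constant times a product of factors $s-\theta$, with $\theta$ algebraic. For each root $\theta$, add one new vertex to each side of $B$. For each factor $s-\theta$ of $w_v$, join $v$ to the new vertex for $\theta$ on the opposite side. Call the resulting multigraph $B'$.

Integrate the product over the edges of $B'$ with respect to the old variables only. The result is a polynomial $P$ in the constantly many new variables, of degree at most $3|L\cup R|$ in each. Its moments are values $J_\varepsilon(B',e)$ of linear size, so we can recover $P$. Now set the new variables for each $\theta$ to $-\varepsilon\theta$. Every new edge at $v$ becomes $s_v-\theta$, up to a known sign. Thus $P$ evaluates to (1), up to a known nonzero factor. ∎

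**Lemma 3.** *There is a linear reduction from $J_{1}$ to counting linear extensions, where the size of a poset is its number of elements and cover relations.*

*Proof.* Given $(B,e)$, construct a poset as follows:

1. Create an element $a$, and impose $u<a<v$ for all $u\in L$ and $v\in R$.
2. For each edge $uv$, create an element between $u$ and $v$.
3. For each vertex $v\in L\cup R$, create $e_v$ elements between $v$ and $a$.

Let $N$ be the number of elements other than $a$. Let $\rho(t)$ be the volume of the set of order-preserving placements of these elements in $[0,1]$, when $a$ is placed at $t$. Splitting according to which elements lie below $a$ shows that $\rho$ is a polynomial of degree at most $N$.

Add $q$ new elements that are only required to precede $a$. The resulting poset has

$$(N+q+1)!\int_0^1\rho(t)\,t^q\,dt$$

linear extensions, so the queries $q=0,\dots,N$ recover $\rho$. At $t=1/2$, write the position of $u\in L$ as $(1-s_u)/2$ and that of $v\in R$ as $(1+s_v)/2$. An element from step 2 contributes $(s_u+s_v)/2$, and one from step 3 contributes $s_v/2$. Therefore $\rho(1/2)=2^{-N}J_1(B,e)$. ∎

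*Proof of Theorem 1.* Compose Lemmas 2 and 3. The posets in Lemma 3 have a number of cover relations linear in their number of elements. ∎

### 1.2 Problems and Results

An *ordering constraint* of arity $k$ is a function $f$ on the symmetric group $S_k$. Applied to $k$ distinct elements of an ordered set, it returns its value on their relative order. Let $\Gamma$ be a fixed finite set of ordering constraints. An instance $I$ of $\#\mathsf{Ord}(\Gamma)$ consists of $n$ variables and a list of $m$ applications of members of $\Gamma$, each to a tuple of distinct variables. Repetitions in the list are allowed, and the *size* of $I$ is $n+m$. The task is to compute

$$Z(I)=\sum_{\text{orderings of the variables}}\ \ \prod_{(f;\,x_1,\dots,x_k)\in I}f(x_1,\dots,x_k).$$

The constraint $x<y$ gives linear extensions. Other classical examples are betweenness [Opa79], cyclic order [GM77], and the OR-precedence constraint "$x$ follows $y$ or $x$ follows $z$" [MSS04]. The last is the condition that a non-root vertex with two neighbors imposes in the rooted successive vertex orderings of [ASS26]. A weighted example is

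$$g_\lambda(x,y)=\begin{cases}1&\text{if }x<y,\\ \lambda&\text{if }x>y,\end{cases}$$

for which $Z$ is the generating function of the vertex orderings of a digraph by their number of backward arcs.

Our first classification concerns exact counting.

**Theorem 4.** *Let $\Gamma$ have algebraic complex weights. If every member of $\Gamma$ is constant, then $\#\mathsf{Ord}(\Gamma)$ is solvable in polynomial time. Otherwise it is $\#\mathsf P$-hard. In that case it is solvable in time $2^{O(n+m)}$ and, under #ETH, not in time $O(2^{c(n+m)})$ for some $c>0$.*

Over finite domains, cancellation between roots of unity creates nontrivial tractable problems [CC17]. For orderings, Theorem 4 shows that this never happens. For instance, $\#\mathsf{Ord}(g_\lambda)$ is hard for every algebraic $\lambda\ne1$, including $\lambda=-1$.

For approximate counting, call $f$ a *precedence constraint* if it is a nonnegative multiple of the indicator of the linear extensions of some poset on its arguments. Nonnegative constants are included.

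**Theorem 5.** *Let $\Gamma$ have nonnegative rational weights. If every member of $\Gamma$ is a precedence constraint, then $\#\mathsf{Ord}(\Gamma)$ has an FPRAS. Otherwise there is $c>0$ such that approximating $Z(I)$ within a factor $2^{cn}$ is $\mathsf{NP}$-hard.*

The boundary differs from the one for satisfiability [BK10, Mak26]. OR-precedence constraints can be satisfied greedily whenever they are satisfiable [MSS04], yet their solutions cannot be counted even approximately. The picture also differs from Boolean constraints, where an intermediate class of problems equivalent to #BIS appears [DGJ10]. For unweighted constraints, the two theorems combine into a trichotomy.

**Corollary 6.** *Let $\Gamma$ have weights in $\{0,1\}$.*

1. *If all its members are constant, then $\#\mathsf{Ord}(\Gamma)$ is in $\mathsf{FP}$.*
2. *Otherwise, if all are precedence constraints, then it is $\#\mathsf P$-complete and has an FPRAS.*
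3. *Otherwise, it is $\#\mathsf P$-complete and $\mathsf{NP}$-hard to approximate within $2^{cn}$ for some $c>0$.*

These results restrict the constraints and leave the shape of the instance free. They do not replace the theorems of [DP20, ASS26], which restrict that shape.

**Organization of the Paper:** Section 2 fixes notation, and Section 3 explains the plan. Section 4 treats binary constraints, and Section 5 introduces markers. Sections 6 and 7 prove Theorems 4 and 5. Section 8 lists some questions. Three lemmas are proved in Appendix A.

## 2 Preliminaries

Write $[k]=\{1,\dots,k\}$. We identify a relative order of $k$ arguments with the permutation $\pi\in S_k$ for which $\pi(i)$ is the rank of the $i$-th argument. A constraint can be evaluated on any $k$ distinct real numbers. As in Stanley's formula for the order polytope [Sta86],

$$Z(I)=n!\int_{[0,1]^n}\prod_{(f;\,x_1,\dots,x_k)\in I}f(x_1,\dots,x_k)\;dx. \tag{2}$$

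All our exact computations take place in a number field that depends only on $\Gamma$, so the linear algebra runs in polynomial time. Implicit constants may depend on $\Gamma$. We write $<$ for the constraint $g_0$.

We use three known results.

- Counting linear extensions has an FPRAS [KK91, BW91, BD99].
- Given a digraph and an integer $h$, it is $\mathsf{NP}$-hard to decide whether some vertex ordering has at most $h$ backward arcs [Kar72].
- There are constants $\Delta$ and $\delta>0$ such that the following is $\mathsf{NP}$-hard [PY91, ALM+98]. Given an integer $h$ and a graph with $\nu$ vertices and maximum degree at most $\Delta$, distinguish independence number at least $h$ from independence number at most $h-\delta\nu$.

## 3 Proof Strategy

In Lemma 3 we attached $q$ copies of a one-variable gadget to an instance and used the resulting counts to locate one element. We call such copies *probes*. Following [ASS26], we treat the count as a function of $q$ and allow ourselves to evaluate the recovered function at points with no combinatorial meaning.

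The proofs have three steps.

1. **Binary constraints.** Probes let us place a variable at a complex position. At one particular position, a gadget built from $g_\lambda$ loses its dependence on relative order and becomes a difference of two coordinates. This gives the integral $J_{-1}$.

2. **Arbitrary constraints.** A nonconstant $f$ changes its value under some swap of adjacent elements. If all other arguments are fixed at marker variables, it becomes a comparison. The difficulty is that only $f$ itself is available to hold the markers in place. We show that the values of $f$ determine the middle of a sufficiently long ordering, up to symmetries that preserve all weights.

3. **Approximation.** Here cancellation is unavailable, and we enforce the marker structure by making it heaviest. A constraint that is not a precedence constraint then either has a soft comparison or fails to be closed under coordinatewise maximum or minimum. The first case encodes feedback arc sets, and the second encodes independent sets.

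## 4 Binary Constraints

Fix an algebraic $\lambda\notin\{0,1\}$ and write $g=g_\lambda$. For $t\in\mathbb C$, let $\mu_t$ be the complex measure on $[-1,1]$ with density $t$ on $[-1,0]$ and density $1-t$ on $[0,1]$.

Consider an instance with a distinguished variable $a$ and $N$ other variables. Put $a$ at $0$, and let $\rho(t)$ be the integral of the product of the constraints, with each other variable integrated against $\mu_t$. This is a polynomial in $t$ of degree at most $N$.

**Lemma 7.** *The polynomial $\rho$ can be computed from $N+1$ queries of linear size to $\#\mathsf{Ord}(g)$.*

*Proof.* For real $t\in(0,1)$, an increasing change of variables shows that $\rho(t)$ is the integral in (2) with $a$ held at $t$. Add $q$ probes $y$, each with the single constraint $g(y,a)$. The resulting count is

$$(N+q+1)!\int_0^1\rho(t)\,\big(t+\lambda(1-t)\big)^q\,dt .$$

Since $\lambda\neq1$, the powers with $0\le q\le N$ span the polynomials of degree at most $N$. These queries therefore give the moments of $\rho$. ∎

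We evaluate $\rho$ at the point where a probe has weight zero:

$$t_*=\frac{\lambda}{\lambda-1}.$$

Write $\mu=\mu_{t_*}$ and $s(x)=1-|x|$.

**Lemma 8.** *For all $x\in[-1,1]$ and all distinct $u,v\in[-1,1]$,*

$$\int g(y,x)\,g(y,0)\,d\mu(y)=-\lambda\,s(x),$$

$$g(v,u)\int g(u,y)\,g(y,v)\,g(y,0)\,d\mu(y)=-\lambda^2\big(s(v)-s(u)\big).$$

*Proof.* The measure $g(y,0)\,d\mu(y)$ has density $t_*$ on $[-1,0]$ and density $\lambda(1-t_*)=-t_*$ on $[0,1]$. Its total mass is zero, and its mass on $[-1,x]$ is $t_*s(x)$. The first integral is therefore $(1-\lambda)t_*s(x)=-\lambda s(x)$.

For the second identity, note that $g(u,y)g(y,v)=\lambda$ whenever $y$ is not between $u$ and $v$. Because the total mass is zero, we may subtract $\lambda$ from this product everywhere.

If $u<v$, the product equals $1$ between $u$ and $v$. The integral is then $(1-\lambda)t_*(s(v)-s(u))$, and $g(v,u)=\lambda$.

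If $v<u$, the product equals $\lambda^2$ between them. The integral is then $(\lambda^2-\lambda)t_*(s(u)-s(v))$, and $g(v,u)=1$.

In both cases the left side equals $-\lambda^2(s(v)-s(u))$. ∎

**Proposition 9.** *For every algebraic $\lambda\ne1$, there is a linear reduction from #3SAT to $\#\mathsf{Ord}(g_\lambda)$.*

*Proof.* For $\lambda=0$, use Lemmas 2 and 3. For $\lambda\neq0$, it suffices by Lemma 2 to reduce from $J_{-1}$. Given $(B,e)$, construct an instance as follows:

1. Create the variable $a$ and one variable for each vertex of $B$.
2. For each edge $uv$, add the constraint $g(v,u)$ and a new variable $y$ with the constraints $g(u,y)$, $g(y,v)$ and $g(y,a)$.
3. For each vertex $v$, add $e_v$ new variables $y$, each with the constraints $g(y,v)$ and $g(y,a)$.

Integrate out the variables $y$ using Lemma 8. What remains depends on each vertex variable $v$ only through $s(v)$. The image of $\mu$ under $s$ has density $t_*+(1-t_*)=1$ on $[0,1]$. Hence

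$$\rho(t_*)=(-\lambda^2)^{|E|}\,(-\lambda)^{\sum_v e_v}\,J_{-1}(B,e),$$

and Lemma 7 computes the left side. ∎

## 5 Markers

Fix a nonconstant constraint $f$ of arity $k$. Two orderings of the same set are *equivalent* if $f$ has the same value in both on every tuple of $k$ distinct elements. Let

$$H=\{h\in S_k: f(h\circ\pi)=f(\pi)\text{ for all }\pi\in S_k\}.$$

This is a proper subgroup of $S_k$. Two orderings are equivalent exactly when, on every $k$-element subset, their ranks differ by a member of $H$. Call $f$ *cyclic* if $H$ contains the cycle $(1\,2\,\cdots\,k)$, and *reversible* if $H$ contains $i\mapsto k+1-i$.

We show that rotation and reversal are the only ambiguities in the middle of a long ordering. This phenomenon goes back to Cameron [Cam76] and, for finite permutations, to Atkinson and Beals [AB01]. We give a direct proof of the form we need.

Two elements $x,y$ of an ordering are *twins* if replacing $x$ by $y$, in any tuple that contains $x$ but not $y$, leaves the value of $f$ unchanged. Consecutive elements are twins, and equivalent orderings have the same twins. The converse of the first statement holds away from the ends.

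**Lemma 10.** *If two twins are not consecutive, then each is among the first $2k$ or the last $2k$ elements. If an ordering has more than $k$ elements and its first and last elements are twins, then $f$ is cyclic.*

Let $d=3k+1$, and introduce a set $A$ of $2d$ *markers* $a_{\pm1},\dots,a_{\pm d}$. For another variable $x$, the *standard ordering* of $A\cup\{x\}$ is

$$a_{-d},\ \dots,\ a_{-1},\ x,\ a_1,\ \dots,\ a_d .$$

We also write $a_0=x$, and we put $A_0=\{a_i:1\le|i|\le k\}$.

If $f$ is cyclic, call an ordering *admissible* when it starts with $a_{-d}$. If $f$ is not cyclic, call every ordering admissible. For an instance $I$ over $f$ that contains the markers, let $Z^{\rm ad}(I)$ be the total weight of its admissible orderings. In the cyclic case, moving the first variable to the end preserves all weights, so $Z(I)$ equals $Z^{\rm ad}(I)$ times the number of variables. In either case, computing or approximating $Z$ is the same as computing or approximating $Z^{\rm ad}$.

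**Lemma 11.** *Let an admissible ordering of $A\cup\{x\}$ be equivalent to the standard one. Then $a_{-k},\dots,a_k$ appear consecutively, in this order or in reverse. If they appear in reverse, then $f$ is reversible.*

*Proof.* For $|i|\le k+1$, the element $a_i$ has at least $2k$ elements on each side in the standard ordering. By Lemma 10, its twins are exactly $a_{i-1}$ and $a_{i+1}$. The same is then true in the given ordering, so its neighbors there are among these two elements.

Suppose that some $a_i$ with $|i|\le k$ is an end of the given ordering. Then one of its twins $a_j$, with $j=i\pm1$, is not its neighbor. This leaves $a_j$ with at most one neighbor, so $a_j$ is the other end. By Lemma 10, $f$ is cyclic. But neither end is $a_{-d}$, which contradicts admissibility.

Thus every $a_i$ with $|i|\le k$ has the two neighbors $a_{i-1}$ and $a_{i+1}$, which proves the first claim. If the block is reversed, any $k$ of its elements show that $H$ contains the reversal. ∎

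Now let $V$ be a nonempty set of further variables. In an ordering of $A\cup V$, say that $x\in V$ *fits* if the induced ordering of $A\cup\{x\}$ is equivalent to the standard one. Call an ordering of $A$ *good* if it extends to an admissible ordering of $A\cup\{x\}$ in which $x$ fits. Let $\gamma\ge1$ be the number of good orderings, a constant.

Suppose that all constraints of an instance $I$ over $f$ involve only $V\cup A_0$. Let $Z^{\rm st}(I)$ be the total weight of the orderings obtained from the standard ordering by replacing $x$ with an ordering of $V$.

**Corollary 12.** *In an admissible ordering of $A\cup V$, a variable fits if and only if the ordering of $A$ is good and the variable lies between $a_{-1}$ and $a_1$. In a good ordering of $A$, these two markers are consecutive. The admissible orderings in which all of $V$ fits have total weight $\gamma Z^{\rm st}(I)$.*

*Proof.* By Lemma 11, the only place where a variable can fit is between $a_{-1}$ and $a_1$, and these markers are consecutive in every good ordering. This gives the first two claims. Each good ordering arranges $A_0$ around this gap in the standard way or in reverse. In the second case $f$ is reversible. So each good ordering contributes $Z^{\rm st}(I)$. ∎

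Finally, adjacent transpositions generate $S_k$. Hence some relative order has a weight $\alpha\ne0$ that changes to $\beta\ne\alpha$ when the arguments of ranks $j$ and $j+1$ are swapped. Put $x$ and $y$ in those two arguments. Fill the lower ranks with $a_{-(j-1)},\dots,a_{-1}$ and the higher ranks with $a_1,\dots,a_{k-j-1}$. We denote this application of $f$ by $\hat g(x,y)$. In the orderings counted by $Z^{\rm st}$,

$$\hat g(x,y)=\alpha\,g_{\beta/\alpha}(x,y). \tag{3}$$

## 6 Exact Counting

With complex weights, constraints need not forbid anything, so we cannot simply require that variables fit. We can, however, write the requirement as a linear combination of products of constraints. Imposing this combination on each original variable would take exponentially many queries. We impose it on interchangeable probes instead.

**Proposition 13.** *For every nonconstant $f$ with algebraic weights, there is an algebraic $\lambda\ne1$ and a linear reduction from $\#\mathsf{Ord}(g_\lambda)$ to $\#\mathsf{Ord}(f)$.*

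*Proof.* Let $\lambda=\beta/\alpha$, as in (3). Take an instance $I_0$ over $g_\lambda$ with $m$ constraints on a set $V$ of $n$ variables. Add the markers and replace each $g_\lambda$ by $\hat g$. The resulting instance $I$ satisfies $Z^{\rm st}(I)=\alpha^mZ(I_0)$.

For a tuple $\tau$ of $k$ distinct elements of $A\cup\{y\}$, let $\varphi_\tau$ be the value of $f(\tau)$ in the standard ordering. The indicator that $y$ fits is

$$\chi(y)=\prod_\tau\ \prod_{\varphi\in f(S_k)\setminus\{\varphi_\tau\}}\frac{f(\tau)-\varphi}{\varphi_\tau-\varphi}.$$

After expansion, $\chi(y)$ is a fixed linear combination of monomials, each of which is a list of constraints of constant length.

Add $q\ge1$ probes to $I$, give each the weight $\chi$, and let $\Phi(q)$ be the resulting sum over admissible orderings. Expand each $\chi$. The value of a term depends only on how many probes receive each monomial. Thus $\Phi(q)$ can be computed from $q^{O(1)}$ oracle queries, each of size $O(n+m+q)$.

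Let $z_i$ be the total weight of the admissible orderings of $A\cup V$ in which the ordering of $A$ is good and exactly $i$ variables of $V$ lie between $a_{-1}$ and $a_1$. By Corollary 12, the probes must be inserted into that same gap. Therefore

$$\Phi(q)=\sum_{i=0}^{n}z_i\,(i+1)(i+2)\cdots(i+q).$$

For $q=1,\dots,n+1$, the polynomials $(X+2)\cdots(X+q)$ have degrees $0,\dots,n$. These $n+1$ equations therefore determine the numbers $(i+1)z_i$. In particular, we obtain the coefficient that dominates as $q\to\infty$:

$$z_n=\gamma Z^{\rm st}(I)=\gamma\,\alpha^mZ(I_0). \qquad\blacksquare$$

**Theorem 4 (restated).** *For algebraic weights, $\#\mathsf{Ord}(\Gamma)$ is in polynomial time if all members of $\Gamma$ are constant. Otherwise it is $\#\mathsf P$-hard, and its complexity under #ETH is $2^{\Theta(n+m)}$.*

*Proof.* If all constraints are constant, then $Z(I)$ is $n!$ times the product of their values. Otherwise, Propositions 9 and 13 give a linear reduction from #3SAT, which proves both lower bounds.

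For the upper bound, enumerate the $2^{O(m)}$ ways to choose a relative order for each constraint. For each choice, count the compatible orderings by dynamic programming over subsets, in time $2^{O(n)}$. ∎

## 7 Approximate Counting

Let $f$ be nonconstant, with nonnegative rational weights. After rescaling, its maximum value is $1$.

Say that a set of constraints *has an exponential gap* if the following is $\mathsf{NP}$-hard for some $c>0$: given an instance with $n$ variables and a rational $T>0$, distinguish $Z\ge T$ from $Z\le2^{-cn}T$. Such a gap makes approximation within $2^{c'n}$ $\mathsf{NP}$-hard for every $c'<c/2$.

### 7.1 Adding Precedence Constraints

We first show that $<$ may be used freely. The linear combination $\chi$ is replaced by a product of constraints that is largest when a variable fits.

**Lemma 14.** *There are constants $\Pi_*>0$ and $\theta<1$, and a list of applications of $f$ to tuples from $A\cup\{x\}$, with the following property. The product of the list equals $\Pi_*$ if $x$ fits, and is at most $\theta\,\Pi_*$ otherwise.*

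**Proposition 15.** *If $\{f,<\}$ has an exponential gap, then so does $\{f\}$.*

*Proof.* Some relative order of weight $1$ differs by an adjacent swap from one of smaller weight. We may therefore take $\alpha=1$ and $\beta<1$ in (3).

Let $I$ be an instance over $\{f,<\}$ with a set $V$ of $n$ variables, and let $r$ be a positive integer. Form an instance $I'$ over $f$ as follows:

1. Add the markers, and keep the $f$-constraints of $I$.
2. Replace each constraint $x<y$ by $r$ copies of $\hat g(x,y)$.
3. For each $x\in V$, add $r$ copies of the list from Lemma 14.

Consider the admissible orderings in which every variable of $V$ fits and every $\hat g$ has value $1$. By Corollary 12, they have total weight $\gamma\,\Pi_*^{rn}Z(I)$. Every other admissible ordering has weight at most $\Pi_*^{rn}\max(\theta,\beta)^r$. Hence

$$0\ \le\ \frac{Z^{\rm ad}(I')}{\gamma\,\Pi_*^{rn}}-Z(I)\ \le\ (n+2d)!\,\max(\theta,\beta)^r .$$

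A polynomially large $r$ makes the right side at most $2^{-cn}T$. The gap then shrinks by at most a factor $2$, and $I'$ has $n+O(1)$ variables. ∎

### 7.2 Soft Comparisons

The *support* of $f$ is the set of relative orders of positive weight.

**Proposition 16.** *Suppose that the support of $f$ is the set of linear extensions of a poset, and that $f$ is not constant on it. Then $\{f,<\}$ has an exponential gap.*

*Proof.* Any two linear extensions of a poset are connected by adjacent swaps through linear extensions. So some swap, say of ranks $j$ and $j+1$, relates two weights $\alpha>\beta>0$.

Take a digraph with $\nu$ vertices and $m$ arcs, and an integer $h$. Create a chain of $k-2$ auxiliary variables. Use $<$ to place all vertices after the first $j-1$ of them and before the rest. With these variables in its other arguments, $f$ acts on pairs of vertices as $\alpha g_\lambda$, where $\lambda=\beta/\alpha\in(0,1)$. Apply it $r$ times to each arc, and put $T=\alpha^{rm}\lambda^{rh}$.

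If some ordering has at most $h$ backward arcs, then $Z\ge T$. Otherwise $Z\le\nu!\,\lambda^rT$. Choose a polynomially large $r$ with $\nu!\,\lambda^r\le2^{-(\nu+k)}$. ∎

### 7.3 Supports That Are Not Posets

Let $U\subseteq\mathbb R^k$ be the set of vectors with distinct coordinates on which $f$ is positive. It is open, and it is preserved by applying an increasing bijection of $\mathbb R$ to all coordinates.

The next lemma is a version of the Baker–Pixley argument [BP75]. Deriving hardness from the failure of maximum and minimum is familiar from valued constraint satisfaction [CCJK06].

**Lemma 17.** *Suppose that the support of $f$ is not the set of linear extensions of a poset. Then there are $u,v\in U$, with $2k$ distinct coordinates in total, whose coordinatewise maximum or coordinatewise minimum is not in $U$.*

Reversing all orderings exchanges maximum and minimum and does not affect the existence of a gap. We therefore assume that $\max(u,v)\notin U$. From this we extract two variables that cannot both be high.

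**Lemma 18.** *There are thresholds $\ell_b<\ell'_b$ for $b\in[k]$, bounding pairwise disjoint closed intervals, a set $D\subseteq[k]$, and indices $i,j\notin D$ with $\ell'_i<\ell_j$, such that the system*

$$x\in U,\qquad x_b<\ell'_b\ \ (b\in[k]),\qquad x_b>\ell_b\ \ (b\in D) \tag{4}$$

*has a solution with $x_i>\ell_i$, has a solution with $x_j>\ell_j$, and has no solution with both.*

*Proof.* Choose disjoint closed intervals $[\ell_b,\ell'_b]$ with $\max(u_b,v_b)$ in the interior of the $b$-th one. Call $C\subseteq[k]$ *attainable* if some $x\in U$ has $x_b<\ell'_b$ for all $b$, and $x_b>\ell_b$ for all $b\in C$.

Every singleton is attainable, by $u$ or by $v$. The set $[k]$ is not, because a witness would have the same relative order as $\max(u,v)$. Let $C$ be a minimal unattainable set, so that $|C|\ge2$. Choose $i,j\in C$ with $\ell'_i<\ell_j$, and put $D=C\setminus\{i,j\}$. ∎

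The conclusion depends only on the relative order of the $2k$ thresholds. We can thus use variables from a chain as thresholds and express (4) with $f$ and $<$.

The gadget excludes a pair of high variables at two different levels. To encode a graph, we color it and give each color its own level. Probes then reward each vertex for reaching its level.

**Proposition 19.** *If the support of $f$ is not the set of linear extensions of a poset, then $\{f,<\}$ has an exponential gap.*

*Proof.* Let $G$ be a graph with $\nu$ vertices, edge set $E$ and maximum degree at most $\Delta$, and let $h$ be an integer, as in Section 2. Color $G$ greedily with the colors $1,\dots,\Delta+1$. Define

$$M=2k(\Delta+2),\qquad K=\lceil4/\delta\rceil,\qquad W=\nu K^M .$$

For a vertex $w$, let $p(w)$ be $2k$ times its color, and let $q_w=W/K^{p(w)+1}$, an integer. Put

$$Q=\sum_wq_w\le\frac{\nu W}{K},\qquad N=\nu+k|E|+Q .$$

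Construct an instance as follows:

1. Create a chain of $N\,2^{K^M}$ variables. Let $c_0$ be its $N$-th element. For $1\le t\le M$, let $c_t$ be its $(N\,2^{K^t})$-th element.
2. For each vertex $w$, create a variable $y_w<c_{p(w)+1}$, and $q_w$ probes that are each required to precede $y_w$.
3. For each edge $ww'$ with $p(w)<p(w')$, create a copy of (4) on $k$ new variables. Take its thresholds from $c_1,\dots,c_M$, in the correct relative order, with
$$(\ell_i,\ell'_i)=(c_{p(w)},c_{p(w)+1}),\qquad(\ell_j,\ell'_j)=(c_{p(w')},c_{p(w')+1}).$$
Add the constraints $y_w<x_i$ and $y_{w'}<x_j$.

The spacing of the values $p(w)$ leaves room for the other $2k-4$ thresholds. There are exactly $N$ variables outside the chain, and $n=O(\nu^2)$ variables in total.

Let $\varphi$ be the least positive value of $f$, and set

$$T=\varphi^{|E|}\,N^Q\,2^{hW}.$$

*Suppose that $G$ has an independent set $S$ of size $h$.* For each edge, choose a solution of (4) in which the variable belonging to an endpoint in $S$, if there is one, exceeds its lower threshold. Since $U$ is open, we may assume that no coordinate equals a threshold. Place each gadget variable in the gap of the chain immediately below the lowest threshold of its gadget that exceeds it, keeping the relative order within each gadget.

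For $w\in S$, place $y_w$ in the gap immediately below $c_{p(w)+1}$, ahead of all gadget variables in that gap. Place every other $y_w$ immediately below $c_0$. This ordering of the non-probes has weight at least $\varphi^{|E|}$.

Now insert the probes one at a time. A probe of $w\in S$ has at least $N\,2^{K^{p(w)+1}}$ possible positions, and every other probe has at least $N$. Since $q_wK^{p(w)+1}=W$, we obtain $Z\ge T$.

*Suppose that every independent set of $G$ has size at most $h-\delta\nu$.* Fix an ordering of the non-probes with positive weight, and call $w$ *high* if $y_w>c_{p(w)}$. By Lemma 18, the high vertices form an independent set.

Insert the probes one at a time again. A probe of $w$ has at most $2N\,2^{K^{p(w)+1}}$ possible positions if $w$ is high, and at most $2N\,2^{K^{p(w)}}$ otherwise. Since $q_wK^{p(w)}=W/K$, the number of ways to insert all probes is at most

$$(2N)^Q\,2^{(h-\delta\nu)W+\nu W/K}\ \le\ N^Q\,2^{hW-\delta\nu W/2}.$$

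The order of the chain is fixed. So at most $n^{\nu+k|E|}=2^{O(\nu\log\nu)}$ orderings of the non-probes have positive weight, and each has weight at most $1$. Therefore

$$Z\le T\cdot2^{-\delta\nu W/2+O(\nu\log\nu)}.$$

As $\nu W=K^M\nu^2$ and $n=O(\nu^2)$, this is at most $2^{-cn}T$ for some constant $c>0$ and all large $\nu$. ∎

**Theorem 5 (restated).** *For nonnegative rational weights, $\#\mathsf{Ord}(\Gamma)$ has an FPRAS if all members of $\Gamma$ are precedence constraints. Otherwise it is $\mathsf{NP}$-hard to approximate within $2^{cn}$, for some $c>0$.*

*Proof.* If all constraints are precedence constraints, collect the comparisons they impose. If these contain a cycle, then $Z(I)=0$. Otherwise $Z(I)$ is a known constant times the number of linear extensions of a poset, which has an FPRAS.

If some $f\in\Gamma$ is not a precedence constraint, then it is nonconstant, and Proposition 16 or Proposition 19 applies. In either case, Proposition 15 gives an exponential gap for $\{f\}$. ∎

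Corollary 6 follows from Theorems 4 and 5, since problems with weights in $\{0,1\}$ belong to $\#\mathsf P$.

## 8 Concluding Remarks

We have classified exact and approximate counting for all finite sets of ordering constraints. Hardness always comes from a single constraint, so the hard sides of both theorems also apply to any infinite family that contains such a constraint.

Our markers and pinned variables occur in many constraints. The reductions therefore preserve neither planarity nor a bound on the number of occurrences, and we do not know a classification under either restriction.

Theorem 4 is tight in terms of $n+m$. In terms of $n$ alone, it leaves a gap between $2^{\Omega(n)}$ and the $2^{O(n\log n)}$ cost of listing all orderings. It would be interesting to determine which constraints admit a $2^{O(n)}$ algorithm on dense instances. Another natural extension is to allow ties, as in the temporal constraints of [BK10].

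## A Proofs of Intermediate Results

### A.1 Proof of Lemma 10

Let $x$ and $y$ be twins, with $x$ earlier. Suppose that there are $n_1$ elements before $x$, $n_2\ge1$ elements between them, and $n_3$ elements after $y$.

Choose $k_1$, $k_2\ge1$ and $k_3$ elements from these three groups, with $k_1+k_2+k_3=k-1$. Replacing $x$ by $y$ moves one element past $k_2$ others, and it preserves $f$ for every assignment of these elements to the arguments. Hence $H$ contains the cycle on the consecutive ranks $k_1+1,\dots,k_1+k_2+1$.

We claim that at most one of $n_1,n_2,n_3$ is at least $k$.

- If $n_1,n_3\ge k$, taking $k_2=1$ gives every adjacent transposition.
- If $n_1,n_2\ge k$, taking $k_3=0$ gives the cycle on the last $j$ ranks for every $2\le j\le k$.
- If $n_2,n_3\ge k$, taking $k_1=0$ gives the cycle on the first $j$ ranks for every $2\le j\le k$.

Each of these families generates $S_k$, which contradicts $H\ne S_k$. So two of $n_1,n_2,n_3$ are at most $k-1$. Whichever two they are, each of $x$ and $y$ is among the first $2k$ or the last $2k$ elements.

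For the second claim, we have $n_1=n_3=0$ and $n_2\ge k-1$. Taking $k_2=k-1$ gives the cycle $(1\,2\,\cdots\,k)$. ∎

### A.2 Proof of Lemma 14

Let $\varphi_0<\varphi_1<\dots$ be the distinct values of $f$. For each tuple $\tau$ of $k$ distinct elements of $A\cup\{x\}$, let $e(\tau)=j$ if $f(\tau)=\varphi_j$ in the standard ordering. The list contains $e(\tau)$ copies of $f(\tau)$. Its product $\Pi_*$ in the standard ordering is positive, because only $\varphi_0$ can be zero and tuples with that value are not in the list.

In every ordering, the $k!$ tuples on a given $k$-element set take each relative order exactly once. So the multiset of values $f(\tau)$, over all tuples, does not depend on the ordering.

Consider any assignment of this multiset to the tuples that differs from the standard one. There are tuples $\tau,\tau'$ with $e(\tau)>e(\tau')$ such that $\tau$ has the smaller value. Either the product is zero, or exchanging these two values strictly increases it. The standard assignment is therefore the unique maximizer. An ordering yields the standard assignment exactly when $x$ fits. There are finitely many orderings of $A\cup\{x\}$, so a suitable $\theta<1$ exists. ∎

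### A.3 Proof of Lemma 17

Suppose that $U$ contains the maximum and the minimum of any two of its vectors that have $2k$ distinct coordinates in total. Define a poset $P$ on $[k]$ by $i\prec j$ if $u_i<u_j$ for all $u\in U$. Every order in the support of $f$ is a linear extension of $P$. We prove the converse, which contradicts the hypothesis.

Let $w\in\mathbb R^k$ have distinct coordinates whose order is a linear extension of $P$. Let $\eta>0$ be less than half the smallest difference between two of its coordinates.

For each $i\neq j$, some vector of $U$ orders the coordinates $i$ and $j$ as $w$ does. After applying an increasing map and a small perturbation, we obtain $u^{ij}\in U$ whose $i$-th and $j$-th coordinates are within $\eta$ of $w_i$ and $w_j$. Since $U$ is open, we may take all coordinates of all the vectors $u^{ij}$ to be distinct.

Repeated use of the closure assumption shows that

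$$v^i=\min_{j\ne i}u^{ij}\qquad\text{and}\qquad v=\max_iv^i$$

lie in $U$. We have $|v^i_i-w_i|<\eta$, and $v^i_j<w_j+\eta$ for all $j$. It follows that $|v_j-w_j|<\eta$ for every $j$. Thus $v$ has the same relative order as $w$, and that order is in the support of $f$. ∎
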